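# Diffusion approximation for a non-Markovian overloaded X model via a routing map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry and Whitt stated a functional central limit theorem (FCLT) for the overloaded Markovian X model under the fixed-queue-ratio-with-thresholds (FQR-T) control. They assumed that the queue ratio is rational and that the fluid limit always keeps the queues at that ratio, and they left the non-Markovian case open. We prove an FCLT for general time-varying arrivals, arbitrary service-time distributions, patience distributions with a continuous hazard rate, and any real ratio. For service times with densities we also remove the assumption on the fluid path, which may reach, leave, cross or touch the target ratio, or stay there critically. In the Markovian case our limit is explicit and corrects the one stated earlier.

## 1 Introduction

This paper concerns the stochastic fluctuations of a large service system with two customer classes and two service pools, the *X model*, when both queues are long. Routing follows the FQR-T control of Perry and Whitt [9]. Pool 2 helps class 1 whenever the queue difference $D=Q_1-rQ_2-k_{1,2}$ is positive, which drives $D$ toward zero.

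For the Markovian model, Perry and Whitt [10] obtained a fluid limit through an averaging principle. In [11, Theorem 4] they stated the corresponding FCLT, for rational $r$ and for a fluid path along which the fast-time-scale version of $D$ is always positive recurrent. Their first open problem in [11] is the extension to non-Markovian X models. We know of no later FCLT for this control. For one class and one pool, related limits are due to Liu and Whitt [6], with exponential service, and to Aras, Chen and Liu [1], with general service. Fluctuations about a sliding motion, in the sense of Filippov [2], were studied for small-noise diffusions by Simpson and Kuske [13].

Our main result, Theorem 1, goes beyond [11] in three ways.

1. Arrivals need only satisfy an FCLT, and service and patience times need not be exponential. In the regime of [11], the service-time distributions are arbitrary.
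2. The ratio is any positive real number, and the threshold may be of order $n$.
3. When service times have densities, no recurrence condition is needed. We obtain an approximation in the uniform norm for every overloaded fluid path. It converges to an explicit limit whenever the threshold is $n\kappa+o(\sqrt n)$ and the initial data have a fixed centering. For other centerings it converges if the fluid path is nondegenerate. The limit may have jumps and need not be Gaussian.

The Markovian specialization, Corollary 1, disagrees with [11, Theorem 4] in its centering, drift and covariance. We explain the discrepancy in §4.4. Corollary 2 gives the corresponding steady-state limit.

The proof does not use a fast-time-scale process. We show that $D$ is asymptotically an explicit Lipschitz functional of two netput processes, and then close the system by a contraction argument. The decomposition of service completions follows Krichagina and Puhalskii [5] and Reed [12]. The hazard-rate description of abandonment is as in Kang and Ramanan [4]. The use of directional derivatives goes back to Mandelbaum and Massey [7], who treated the one-sided reflection map.

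The model is defined in §2 and its fluid version in §3. The results are stated in §4. We prove Theorem 1 in §5, apart from lemmas on the driving terms and on the routing map, which are proved in §6 and §7. The corollaries are proved in §8, and §9 lists what remains open.

## 2 Preliminaries

### 2.1 Notation

Fix $T<\infty$. Write $\|f\|_t=\sup_{0\le s\le t}|f(s)|$ and $f[s,t]=f(t)-f(s)$. For a distribution function $G$ with $G(0)=0$, let $(G*f)(t)=\int_{(0,t]}f(t-s)\,dG(s)$. Constants $C$ and $c$ may change from line to line. The symbol $\Rightarrow$ denotes weak convergence, in the Skorohod topology for processes.

Let $|f|_\gamma=\sup_t e^{-\gamma t}|f(t)|$. If $|f(t)|\le C\|w\|_t$ for all $t$, then

$$|G*f|_\gamma\le C|w|_\gamma\int e^{-\gamma s}dG(s),\qquad \Big|\int_0^\cdot f\,ds\Big|_\gamma\le C|w|_\gamma/\gamma. \tag{1}$$

Both coefficients of $|w|_\gamma$ vanish as $\gamma\to\infty$. The same bounds hold with essential suprema.

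### 2.2 A Sequence of Non-Markovian X Models

In system $n$, all agents are busy at time $0$, and pool 1 holds only class-1 customers. Let $Q_i^n$ be the class-$i$ queue length and $Z^n$ the number of class-1 customers in pool 2. Each class is served in order of arrival.

**Arrivals.** Fix $b>0$. The process $A_i^n$ on $[-b,T]$ is integer-valued, nondecreasing and right-continuous, with $A_i^n(0)=0$. For $A_i^n(-b)<k\le A_i^n(T)$, customer $k$ has arrival time $a_k=\min\{t:A_i^n(t)\ge k\}$. The initial queue consists of the customers $-Q_i^n(0)<k\le0$, and customers with smaller indices are fictitious. Thus negative times serve only to record initial ages.

**Service.** The process $R_{ij}^n$, with $R^n_{ij}(0)=0$, counts completions by the class-$i$ customers initially in pool $j$. Later class-$i$ service times in pool $j$ are i.i.d. with distribution function $G_{ij}$, where $G_{ij}(0)=0$.

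**Abandonment.** Class-$i$ patience has a continuous hazard rate $h_i:[0,\infty)\to[0,\infty)$. A customer with arrival time $a$ has a deadline $\zeta$, at which it abandons if still waiting, with

$$P(\zeta>t)=P_i(a,t)\equiv\exp\Big(-\int_{a^+}^t h_i(s-a)\,ds\Big),\qquad t\ge a^+ .$$

Given $(Q^n(0),Z^n(0),A^n,R^n)$, the deadlines and the later service times are mutually independent and have these laws.

Let $\lambda_i$ be positive, bounded and measurable on $[-b,T]$, and let $\Lambda_i(t)=\int_0^t\lambda_i\,ds$. Fix a real ratio $r>0$, and put $p_1=r/(1+r)$ and $p_2=1/(1+r)$.

**Assumption 1 (scaling).** There are deterministic *data* $(q^n(0),z^n(0),\kappa_n,\rho^n)$ converging to $(q(0),z(0),\kappa,\rho)$, with the following properties.

- The functions $\rho^n_{ij}$ and $\rho_{ij}$ are nondecreasing, Lipschitz and zero at $0$, and $\dot\rho^n\to\dot\rho$ in $L^\infty$.
- $q_i^n(0)\le-\Lambda_i(-b)$, and $q_1^n(0)-rq_2^n(0)-\kappa_n$ does not depend on $n$.
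- The threshold satisfies $k_{1,2}^n=n\kappa_n+o(\sqrt n)$.
- For a limit $\hat\Theta=(\hat Q(0),\hat Z(0),\hat A,\hat R)$ with $\hat A$ and $\hat R$ continuous,

$$\hat\Theta^n\equiv n^{-1/2}\big(Q^n(0)-nq^n(0),\ Z^n(0)-nz^n(0),\ A^n-n\Lambda,\ R^n-n\rho^n\big)\Rightarrow\hat\Theta. \tag{2}$$

We call the centering *fixed* if the data do not depend on $n$.

### 2.3 The FQR-T Control

Let $D^n=Q_1^n-rQ_2^n-k_{1,2}^n$. A newly free agent in pool 2 takes a class-1 customer if $D^n>0$ and pool 1 holds no class-2 customer. A newly free agent in pool 1 takes a class-2 customer if $r_{2,1}Q_2^n-Q_1^n>k^n_{2,1}$ and $Z^n=0$. Otherwise agents take their own class. The rule used when a queue is empty will not matter.

An *event* is an arrival, an abandonment, or a completion together with the next service start. Simultaneous events are processed one at a time in a fixed order, with abandonments first.

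### 2.4 Dimension Reduction

Let $E_{ij}$ and $S_{ij}$ count service starts and completions in $(0,t]$, and let $U_i$ count abandonments. Put $S_2=S_{12}+S_{22}$. As long as both queues are nonempty and class 2 is not sent to pool 1, only the indices $ij\in\{11,12,22\}$ occur, and

$$\begin{aligned}
&Y_+\equiv D(0)+A_1-U_1-S_{11}-r(A_2-U_2)-S_2,\qquad Y_-\equiv Y_++(1+r)S_2,\\
&E_{11}=S_{11},\qquad E_{12}=p_2(Y_--D),\qquad E_{22}=p_2(D-Y_+),\\
&Q_1=Q_1(0)+A_1-U_1-E_{11}-E_{12},\qquad Q_2=Q_2(0)+A_2-U_2-E_{22},\\
&Z=Z(0)+E_{12}-S_{12}.
\end{aligned}\tag{3}$$

The formulas for $E_{12}$ and $E_{22}$ follow from $E_{12}+E_{22}=S_2$ and the definition of $D$. These *balance equations* are linear. Given the arrivals and initial values, they express

$$X\equiv(W,E,Q,Z,D,Y)$$

in terms of $W\equiv(S_{11},S_{12},S_{22},U_1,U_2)$ and $D$.

## 3 The Fluid Limit

Define the fluid head-of-line arrival time $c_i(t,q)\in[-b,t]$ and abandonment rate $\beta_i(t,q)$ by

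$$q=\int_{c_i(t,q)}^tP_i(a,t)\lambda_i(a)\,da,\qquad \beta_i(t,q)=\int_{c_i(t,q)}^th_i(t-a)P_i(a,t)\lambda_i(a)\,da .$$

For $q$ outside the range of the first integral, use the values at the nearest endpoint of that range. Both functions are continuous, and $\beta_i$ is uniformly Lipschitz in $q$.

A *fluid solution* is a Lipschitz vector $x=(w,e,q,z,d,y)$ that satisfies (3) with $A=\Lambda$ and $d(0)=q_1(0)-rq_2(0)-\kappa$, has each $e_{ij}$ nondecreasing, and obeys

$$s_{ij}=\rho_{ij}+G_{ij}*e_{ij},\qquad u_i=\int_0^\cdot\beta_i(t,q_i(t))\,dt,\qquad \int1_{\{d<0\}}de_{12}=\int1_{\{d>0\}}de_{22}=0. \tag{4}$$

Write $\delta_\pm=\dot y_\pm$, $c_i(t)=c_i(t,q_i(t))$ and $\theta_i(t)=h_i(t-c_i(t))$.

For fixed $a_0$, the function $v(t)=\int_{a_0}^tP_i(a,t)\lambda_i(a)\,da$ solves $\dot v=\lambda_i-\beta_i(t,v)$, whereas $\dot q_i\le\lambda_i-\beta_i(t,q_i)$. By comparison, a positive $q_i$ stays in the range above, and $c_i(\cdot)$ is nondecreasing.

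**Assumption 2 (regime).** A fluid solution $x$ for the limiting data satisfies one of the following.

- **(S)** *Strict sliding.* We have $d\equiv0$, and $\delta_+\le-c$ and $\delta_-\ge c$ a.e. for some $c>0$. Also $\hat D(0)\equiv\hat Q_1(0)-r\hat Q_2(0)=0$.
- **(G)** *General path.* The $G_{ij}$ have densities, $\lambda_i$ and $\dot\rho_{ij}$ are continuous on $[0,T]$, and $\dot s_2>0$ on $[0,T]$.

In the Markovian model, the drift condition in (S) is the positive-recurrence condition of [11]. Regime (G) does not restrict $d$.

**Lemma 1 (fluid solutions).** *Fluid solutions exist for all data. Under Assumptions 1 and 2, there are solutions $x^n$ for the $n$th data, for all large $n$, that are uniformly Lipschitz and satisfy $x^n\to x$ uniformly and $\delta^n_\pm\to\delta_\pm$ in $L^\infty$. In (S), $d^n\equiv0$. In (G), $\delta_\pm$ are continuous and $\delta_+<\delta_-$.*

The proof is in §7.3. With fixed centering we take $x^n=x$.

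**Assumption 3 (overload, with help going to class 1).** We have $q_1,q_2>0$ on $[0,T]$, and

$$n^{-1/2}\min_{t\le T}\max\big\{nz^n(t),\ k_{2,1}^n+nq_1^n(t)-nr_{2,1}q_2^n(t)\big\}\to\infty. \tag{5}$$

Condition (5) excludes reverse sharing. It holds if $z>0$ on $[0,T]$. It also holds in (S) if $r_{2,1}\le r$, $\kappa_n\ge0$ and $k^n_{2,1}/\sqrt n\to\infty$, as in [11].

The diffusion-scaled process is $\hat X^n=(X^n-nx^n)/\sqrt n$.

## 4 The Main Results

### 4.1 The Role of the Routing in the Stochastic Limit

In regime (S), put $\Gamma^n=\Gamma=0$. The rest of this subsection concerns (G).

Since $\delta_+<\delta_-$, we can split $[0,T]$ into finitely many closed *pieces*, each of type $+$ (where $\delta_->0$ throughout) or type $-$ (where $\delta_+<0$ throughout). For $Y=(Y_+,Y_-)$ with $Y_+(0)=Y_-(0)$, define the *routing map* $\Psi$ recursively, starting from $\Psi Y(0)=Y_+(0)$. On a piece $[t_0,t_1]$ of type $+$, let $\xi(s)=\Psi Y(t_0)+Y_-[t_0,s]$ and

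$$\Psi Y(t)=\max\Big\{\xi(t_0)+Y_+[t_0,t],\ \sup_{t_0\le s\le t}\big(\xi(s)\wedge0+Y_+[s,t]\big)\Big\}. \tag{6}$$

On a piece of type $-$, apply this formula to $(-\Psi Y,-Y_-,-Y_+)$ in place of $(\Psi Y,Y_+,Y_-)$. All later statements about type $+$ have the same mirror image, with $e_{12}$ replacing $e_{22}$.

The map $\Psi$ is positively homogeneous, and $\|\Psi Y-\Psi Y'\|_t\le C\|Y-Y'\|_t$. Lemma 6 below shows that $\Psi y^n=d^n$ for large $n$. Put

$$\Gamma^nv=\Psi(\sqrt n\,y^n+v)-\sqrt n\,d^n .$$

The limit $\Gamma$ of these maps is also defined piece by piece, for continuous $v=(v_+,v_-)$, starting from $\Gamma v(0)=v_+(0)$. On a piece of type $+$, let $\tau$ be the first time at which $d\ge0$, with $\tau=\infty$ if there is none. For finite $\tau$ set

$$\ell=\Gamma v(t_0)+v_-[t_0,\tau],\qquad \alpha=\frac{\max(\delta_+(\tau),0)}{\delta_-(\tau)},$$

$$\Phi(t)=\{s\in[\tau,t]:\ e_{22}(s)=e_{22}(t),\ \text{and } s=\tau\text{ or }d(s)=0\}.$$

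Let $\chi$ equal $\alpha\ell$, $\max(\ell,\alpha\ell)$ or $\ell$, according as $d(t_0)$ is negative, zero or positive. Then

$$\Gamma v(t)=\begin{cases}\Gamma v(t_0)+v_-[t_0,t],&t<\tau,\\ \min(\ell,\alpha\ell),&t=\tau>t_0,\\ \max_{s\in\Phi(t)}\big(v_+[s,t]+\chi1_{\{s=\tau\}}\big),&t>\tau.\end{cases}\tag{7}$$

Call $x$ *regular* if $\{d=0\}$ is a finite disjoint union of points and closed intervals, with $\delta_+\delta_->0$ at the points and $\delta_+<0<\delta_-$ in the interiors of the intervals. Let $\mathcal N$ be the finite set of these points and interval endpoints. For regular $x$, we choose the division points in $(0,T)$ outside $\mathcal N$.

For regular $x$, formula (7) is simple. The path $\Gamma v$ vanishes inside the intervals and leaves them from zero. It follows the increments of $v_\pm$ where $\pm d>0$. At a crossing it is multiplied by the ratio of the outgoing to the incoming slope of $d$.

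### 4.2 The FCLT

Let $\hat M_{ij}$ be continuous centered Gaussian processes with

$$\operatorname{Cov}(\hat M_{ij}(s),\hat M_{ij}(t))=\int_0^sG_{ij}(s-a)\,(1-G_{ij}(t-a))\,de_{ij}(a),\qquad s\le t.$$

For class $i$, omitting the subscript, let $\zeta_a$ be the deadline of a customer who arrives at $a$, and put

$$\phi_t(a,\zeta)=1_{\{\zeta\le t,\ c(\zeta)<a\}}-\int_0^t\theta(s)1_{\{c(s)<a\le s<\zeta\}}ds,\qquad\bar\phi_t(a)=E\phi_t(a,\zeta_a). \tag{8}$$

Define $\hat N_i(t)=\int_{-b}^T\bar\phi_t\,d\hat A_i+\hat N_i'(t)$. The integral is defined pathwise in §6.3. The process $\hat N'_i$ is continuous, centered and Gaussian, with covariance

$$\int_{-b}^T\operatorname{Cov}\big(\phi_s(a,\zeta_a),\phi_t(a,\zeta_a)\big)\lambda_i(a)\,da .$$

We take $\hat\Theta$, the three $\hat M_{ij}$ and the two $\hat N_i'$ independent, and write $\Xi=(\hat\Theta,\hat M,\hat N)$.

For $\mathsf G=\Gamma^n$ or $\Gamma$, let $\hat X[\mathsf G]$ solve the balance equations (3), with hats on all terms, together with

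$$\hat S_{ij}=\hat R_{ij}+\hat M_{ij}+G_{ij}*\hat E_{ij},\qquad \hat U_i=\hat N_i+\int_0^\cdot\theta_i\hat Q_i\,ds,\qquad \hat D=\mathsf G\hat Y. \tag{9}$$

**Theorem 1 (FCLT).** *Under Assumptions 1–3, the system (3), (9) has a unique solution with $\hat W$ continuous. The queueing systems and $\Xi$ can be constructed on one probability space so that, almost surely,*

$$\|\hat X^n-\hat X[\Gamma^n]\|_T\to0. \tag{10}$$

*On that space the following hold almost surely.*

*(a) In regime (S), $\hat X^n\to\hat X[0]$ uniformly. The limit is continuous and linear in $\Xi$, with $\hat D=0$ and $\hat Q_i=p_i(\hat Q_1+\hat Q_2)$. It is Gaussian if $\hat\Theta$ is.*

*(b) In regime (G) with fixed centering, $\hat W^n\to\hat W[\Gamma]$ uniformly, and $\hat X^n(t)\to\hat X[\Gamma](t)$ boundedly for every $t\in[0,T]$.*

*(c) In regime (G) with $x$ regular and any centering, the conclusion of (b) holds for every $t\notin\mathcal N$.*

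In particular, $X^n/n\Rightarrow x$ in all cases. In (b) and (c) we get convergence of finite-dimensional distributions at the stated times, and weak convergence in $L^p[0,T]$ for $p<\infty$. Uniform convergence of $\hat X^n$ is impossible when the limit jumps, because the jumps of $\hat X^n$ vanish.

### 4.3 Corollaries for the Markovian Model

Suppose now that arrivals are Poisson with rates $n\lambda_i+o(\sqrt n)$ and that pool $j$ has $nm_j+o(\sqrt n)$ agents, with $m_j>0$. Service and patience times are exponential with positive rates $\mu_{ij}$ and $\theta_i$.

Take $A_i^n(t)=\lceil n\lambda_it\rceil$ for $t\le0$, with $b$ large. Take $\rho^n_{ij}(t)=z^n_{ij}(0)(1-e^{-\mu_{ij}t})$, where $(z_{11},z_{12},z_{22})=(m_1,z,m_2-z)$. By Donsker's theorem, (2) holds as soon as the scaled initial state converges. Equation (4) gives $\dot s_{ij}=\mu_{ij}z_{ij}$ and $\dot u_i=\theta_iq_i$.

Put $\psi=\dot s_2$, $\pi=\dot e_{12}/\psi$ and $\hat Q_s=\hat Q_1+\hat Q_2$. With $\psi^n$ and $\pi^n$ defined likewise from $x^n$, let

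$$\hat I^n(t)=\sqrt n\int_0^t\big(1_{\{D^n(s)>0\}}-\pi^n(s)\big)ds,$$

$$\mathcal M=\begin{pmatrix}-(p_1\theta_1+p_2\theta_2)&\mu_{22}-\mu_{12}\\ p_1p_2(\theta_2-\theta_1)&-(p_2\mu_{12}+p_1\mu_{22})\end{pmatrix}.$$

**Corollary 1 (Markovian FCLT).** *In the Markovian model under Assumptions 1–3 and (S), $(\hat X^n,\hat I^n)\Rightarrow(\hat X,\hat I)$, where*

$$d\begin{pmatrix}\hat Q_s\\ \hat Z\end{pmatrix}=\mathcal M\begin{pmatrix}\hat Q_s\\ \hat Z\end{pmatrix}dt+\begin{pmatrix}1\\p_2\end{pmatrix}\sqrt{\nu_1}\,dB_1+\begin{pmatrix}1\\-p_1\end{pmatrix}\sqrt{\nu_2}\,dB_2, \tag{11}$$

$$\psi\,d\hat I=d\hat E_{12}-\pi\,d\hat S_2-\sqrt{\pi(1-\pi)\psi}\,dB_0. \tag{12}$$

*Here $\nu_1=\lambda_1+\mu_{11}m_1+\mu_{12}z+\theta_1q_1$ and $\nu_2=\lambda_2+\mu_{22}(m_2-z)+\theta_2q_2$. The $B_k$ are independent standard Brownian motions, independent of the initial state, and $B_0$ is independent of $\hat X$.*

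A stationary sliding point $(q_1^*,q_2^*,z^*)$ for the threshold $\kappa$ solves

$$\lambda_1=\mu_{11}m_1+\mu_{12}z^*+\theta_1q_1^*,\qquad\lambda_2=\mu_{22}(m_2-z^*)+\theta_2q_2^*,\qquad q_1^*-rq_2^*=\kappa .$$

At such a point $\nu_i=2\lambda_i$.

**Corollary 2 (steady state).** *In the Markovian model with the nonidling control of [11], let $\kappa_n=k^n_{1,2}/n\to\kappa$, $q_i^*>0$ and $0<z^*<m_2$. Suppose that in steady state $(Q_1^n,Q_2^n,Z^n)/n\Rightarrow(q_1^*,q_2^*,z^*)$. Center at the stationary point for $\kappa_n$. Then in steady state $\hat D^n\Rightarrow0$ and $(\hat Q^n_s,\hat Z^n)\Rightarrow N(0,\Sigma)$, where*

$$\mathcal M\Sigma+\Sigma\mathcal M^{t}=-2\begin{pmatrix}\lambda_1+\lambda_2&p_2\lambda_1-p_1\lambda_2\\p_2\lambda_1-p_1\lambda_2&p_2^2\lambda_1+p_1^2\lambda_2\end{pmatrix}. \tag{13}$$

The law of large numbers assumed here is [10, Theorem 4.2] under the assumptions of that paper.

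**Remark (a non-Gaussian limit).** Take a stationary sliding point with $z^*=m_2$ and positive queues, and use fixed centering. Then $d\equiv\delta_+\equiv0$, so the recurrence condition of [11] fails at all times. Theorem 1(b) applies with $\Phi(t)=[0,t]$. It gives the reflected process $\hat D(t)=\hat Y_+(t)-\min(0,\min_{s\le t}\hat Y_+(s))$ for $t>0$.

### 4.4 Comparison with the Limit of Perry and Whitt

We use the numbering of the arXiv version of [11]. Assume the hypotheses of its Theorem 4, with positive fluid queues. Then Corollary 1 applies with $\kappa=0$, $\kappa_n=k^n_{1,2}/n$, $q^n(0)=q(0)+p_2\kappa_n(1,-1)$ and $z^n(0)=z(0)$. The conclusions differ in three respects.

*Centering.* In [11], $k^n_{1,2}/\sqrt n\to\infty$ and $D^n(0)$ is tight. With the centering $nq_i$ used there, $\hat Q_1^n(0)-r\hat Q_2^n(0)=(D^n(0)+k_{1,2}^n)/\sqrt n$ diverges.

*Drift.* The drift of $\hat Z$ in [11] treats the routing fraction as a deterministic function of time. That fraction responds to state fluctuations of order $n^{-1/2}$, and the response is visible on diffusion scale. It is included in the second row of $\mathcal M$.

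*Covariance.* At a stationary point, [11] gives zero quadratic covariation between $\hat Q_s$ and $\hat Z$, whereas (11) gives $2(p_2\lambda_1-p_1\lambda_2)t$. No deterministic recentering can remove this difference. Also, (12) shows that $\hat I$ and $\hat A_1$ have covariation rate $p_2\lambda_1/\psi>0$, while [11] asserts that they are independent. That assertion rests on Lemma 11 there, which fails for $\hat I^n=\hat V^n=B$ and $\hat D^n=B/n$, with $B$ a Brownian motion.

The numerical example of [11] has $r=1$, $\lambda=(1.3,0.9)$, $\theta_i=0.2$, $\mu_{12}=0.8$ and $\mu_{22}=1$. Equation (13) gives $\operatorname{Var}\hat Z=11/18\approx0.611$, against $1.129$ reported there. It gives $3.39$ for the standard deviation of $\hat Q_s$, against $3.41$. The simulations in [11] report only queue lengths, and cannot separate these last two values.

## 5 Proof of Theorem 1

### 5.1 Localization and Three Lemmas

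For an integer $L$, let $\sigma^n$ be the first time in $[0,T]$ at which either $|\hat X^n|\ge L$ or more than $\sqrt n$ events occur at once. Put $\sigma^n=\infty$ if there is no such time. Let $I_n=[0,T]\cap[0,\sigma^n)$, and let $J^n$ be the largest number of events at a single instant of $[0,\sigma^n\wedge T]$.

On $I_n$, the values of $Q^n$ and $Z^n$ stay within $(L+1)\sqrt n$ of the fluid values, even between simultaneous events. So for large $n$, Assumption 3 excludes empty queues and reverse sharing, and (3) holds on $I_n$. It also holds at $\sigma^n$ if $J^n\le\sqrt n$. By linearity, $\hat X^n$ satisfies (3) as well.

**Lemma 2 (driving terms).** *There are processes $\hat M^n_{ij}$ and $\hat N^n_i$, not depending on $L$, with $\Xi^n\equiv(\hat\Theta^n,\hat M^n,\hat N^n)\Rightarrow\Xi$. For each $L$, we have $J^n=o_P(\sqrt n)$ and, uniformly on $I_n$,*

$$\hat S^n_{ij}=\hat R^n_{ij}+\hat M^n_{ij}+G_{ij}*\hat E^n_{ij}+o_P(1),\qquad\hat U^n_i=\hat N^n_i+\int_0^\cdot\theta_i\hat Q^n_i\,ds+o_P(1). \tag{14}$$

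**Lemma 3 (tracking).** *Consider sample paths with $J^n=o(\sqrt n)$ and, in (S), $\hat D^n(0)\to0$. For any equicontinuous sequence $v^n$ with $v_+^n(0)=v^n_-(0)$, uniformly in $t\in I_n$,*

$$|\hat D^n(t)-\Gamma^nv^n(t)|\le C\|\hat Y^n-v^n\|_t+o(1).$$

**Lemma 4 (derivative of the routing map).** *In regime (G), let $v$ be continuous with $v_+(0)=v_-(0)$. With fixed centering, $\Gamma^nv(t)\to\Gamma v(t)$ for all $t$. If $x$ is regular, this holds for any centering and all $t\notin\mathcal N$.*

### 5.2 The Limit Equations

The maps $\mathsf G=\Gamma^n$ and $\Gamma$ satisfy $\mathsf G0=0$ and $\|\mathsf Gv-\mathsf Gv'\|_t\le C\|v-v'\|_t$, with a common constant $C$.

Fix $\Xi$. Given a continuous $\hat W$ vanishing at $0$, compute $\hat Y$, then $\hat D=\mathsf G\hat Y$, then $\hat E$ and $\hat Q$ from (3). Let $\mathcal T_{\mathsf G}\hat W$ be the vector of right sides of the first two equations in (9).

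This vector is continuous. In (S), the reason is that $\hat E$ is continuous with $\hat E(0)=0$. In (G), the reason is that $\hat E$ is bounded and measurable and the $G_{ij}$ have densities. By (1), for large $\gamma$ all the maps $\mathcal T_{\mathsf G}$ are contractions in $|\cdot|_\gamma$ with constant $1/2$. This gives existence and uniqueness, and also

$$K\equiv\sup_n\|\hat X[\Gamma^n]\|_T<\infty .$$

The sequence $\hat W[\Gamma^n]$ is equicontinuous. In (S) it does not depend on $n$. In (G), convolution with an integrable density maps bounded sets to equicontinuous sets.

### 5.3 Overall Proof

Apply the Skorohod representation theorem to $\Xi^n$, jointly with $J^n/\sqrt n$ and the suprema of the errors in (14) for all integers $L$. Adjoin each queueing system by its conditional distribution. We may then argue on one sample point at which $\Xi^n\to\Xi$ uniformly and all these errors vanish.

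Fix $L>K+2$, and put $\Delta^n=\hat W^n-\hat W[\Gamma^n]$. Lemma 3 with $v^n=\hat Y[\Gamma^n]$, together with (3), gives

$$|\hat X^n(t)-\hat X[\Gamma^n](t)|\le C\|\Delta^n\|_t+o(1),\qquad t\in I_n .$$

Subtract (9) from (14) and use (1), with norms taken over $I_n$. For large $\gamma$ we get $|\Delta^n|_\gamma\le\frac12|\Delta^n|_\gamma+o(1)$. Hence $\hat X^n-\hat X[\Gamma^n]\to0$ uniformly on $I_n$.

For large $n$, therefore, $|\hat X^n|\le K+1$ on $I_n$ and at time $0$. Since $J^n=o(\sqrt n)$, any jump of $\hat X^n$ at $\sigma^n$ is $o(1)$. Neither stopping condition can then occur, so $\sigma^n=\infty$. This proves (10), and with it (a).

For (b) and (c), the contraction property gives

$$|\hat W[\Gamma^n]-\hat W[\Gamma]|_\gamma\le2\,|\mathcal T_{\Gamma^n}\hat W[\Gamma]-\mathcal T_\Gamma\hat W[\Gamma]|_\gamma .$$

By Lemma 4, $\Gamma^n\hat Y[\Gamma]\to\Gamma\hat Y[\Gamma]$ boundedly and a.e. Integration, or convolution with an integrable density, turns this into uniform convergence. So the right side tends to zero. The Lipschitz bound and Lemma 4 now give convergence of $\hat D[\Gamma^n](t)$ at the stated times, and (3) gives the other components. ∎

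## 6 Proof of Lemma 2

### 6.1 A Tightness Criterion

Divide $[0,T]$ into $N=\lceil n^{3/5}\rceil$ equal cells. Let $\Delta_lf$ be the increment of $f$ over cell $l$.

**Lemma 5 (monotone arrays).** *For each $n$, let $g_k:[0,T]\to[0,C]$, $k\le Cn$, be random nondecreasing right-continuous functions with $g_k(0)=0$, adapted to a filtration $(\mathcal G_k)$. Let $\bar g_k(t)=E[g_k(t)\mid\mathcal G_{k-1}]$, taken nondecreasing and right-continuous. Put $\Pi^n=\sum_k\bar g_k$ and $M^n=n^{-1/2}\sum_k(g_k-\bar g_k)$. Suppose that*

$$\Pi^n[s,t]\le C\big(n(t-s)+\sqrt n\big),\qquad s\le t .$$

*Then $\max_l|\Delta_lM^n|\Rightarrow0$. If also $\max_l\Delta_l\Pi^n=o_P(\sqrt n)$, then $M^n$ is tight with continuous limits.*

*Proof.* Rosenthal's inequality [3, Theorem 2.12] states that martingale differences $X_k$ satisfy

$$E\Big(\sum X_k\Big)^4\le CE\Big(\sum E[X_k^2\mid\mathcal G_{k-1}]\Big)^2+C\sum EX_k^4 .$$

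The conditional variance of $g_k[s,t]$ is at most $C\bar g_k[s,t]$. For grid points $s<t$ we have $n^{-1/2}\le C(t-s)^{5/6}$, so

$$E\,M^n[s,t]^4\le C(t-s+n^{-1/2})^2\le C(t-s)^{5/3}.$$

By Kolmogorov's criterion, the polygonal interpolations of $M^n$ are tight, and the first claim follows. By monotonicity, within cell $l$ the process $M^n$ differs from its value at the left endpoint by at most $|\Delta_lM^n|+n^{-1/2}\Delta_l\Pi^n$. This gives the second claim. ∎

### 6.2 Service Completions

Fix $ij$ and omit it from the notation. Let $\eta_k$ be the successive service times. Let $\omega_k$ be the $k$th service start if it lies in $I_n$, and $\infty$ otherwise. Let $\mathcal G_k$ be generated by $\eta_1,\dots,\eta_k$ and all primitives outside this sequence. Service times are positive, so the evolution through the $k$th start does not involve $\eta_k,\eta_{k+1},\dots$. Thus $\omega_k$ is $\mathcal G_{k-1}$-measurable.

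Put $g_k(t)=1_{\{\omega_k+\eta_k\le t\}}$ and $\tilde E(t)=\#\{k:\omega_k\le t\}$. Then $\Pi^n=G*\tilde E$, and

$$|\tilde E(t)-ne^n(t\wedge\sigma^n)|\le L\sqrt n .$$

So the first hypothesis of Lemma 5 holds. Denote the resulting process $M^n$ by $\tilde M^n$. On $I_n$ we have exactly $\hat S^n=\hat R^n+\tilde M^n+G*\hat E^n$.

*Completions do not cluster.* Let

$$\tilde S=\sum_{ij}\big(R_{ij}^n+\sqrt n\,\tilde M^n_{ij}+G_{ij}*\tilde E_{ij}\big).$$

This process is nondecreasing and counts all completions on $[0,\sigma^n\wedge T]$. Each start in $I_n$ accompanies a completion, so $d\tilde E_{ij}\le d\tilde S$.

Put $\Omega=\max_le^{-\gamma lT/N}\Delta_l\tilde S$. Any translate of a cell is covered by two cells. Hence (2) and the first part of Lemma 5 give

$$\Omega\le o_P(\sqrt n)+2e^{\gamma T/N}\,\Omega\sum_{ij}\int e^{-\gamma s}dG_{ij}(s).$$

For large fixed $\gamma$, this yields $\Omega=o_P(\sqrt n)$. Therefore $\max_l\Delta_l\Pi^n=o_P(\sqrt n)$, and $\tilde M^n$ is tight with continuous limits.

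Arrival batches are $o_P(\sqrt n)$ by (2), and deadlines are almost surely distinct. Together with the bound on $\Omega$, this proves $J^n=o_P(\sqrt n)$.

*Removing the feedback.* Define $\hat M^n$ like $\tilde M^n$, but with the deterministic start times $\omega_k^0=\inf\{t\le T:ne(t)\ge k\}$. It is a sum of independent terms. Lemma 5 and the Lindeberg theorem give $\hat M^n\Rightarrow\hat M$.

For fixed $t$, the difference $\tilde M^n(t)-\hat M^n(t)$ is a sum of martingale differences. Its total conditional variance is at most

$$n^{-1}\sum_k|G(t-\omega_k)-G(t-\omega_k^0)|=n^{-1}\big(G*|\tilde E-\lfloor ne\rfloor|\big)(t).$$

On $\{t\in I_n\}$ this is bounded by a deterministic $o(1)$. By Lenglart's inequality, $(\tilde M^n(t)-\hat M^n(t))1_{\{t\in I_n\}}\Rightarrow0$. Both processes are tight with continuous limits, so the convergence is uniform on $I_n$. This proves the first relation in (14).

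### 6.3 Abandonments

Fix a class, omit its index, and put $c^n(t)=c(t,q^n(t))$. These functions are nondecreasing and converge uniformly to $c$. Define a reference queue and its abandonment count by

$$\mathcal V(t)=\{k:c^n(t)<a_k\le t<\zeta_k\},\qquad U_0(t)=\#\{k:\zeta_k\le t,\ c^n(\zeta_k)<a_k\}.$$

These do not depend on the routing. Put

$$\hat V^n=\frac{|\mathcal V|-nq^n}{\sqrt n},\qquad \hat N^n=\frac{U_0-nu^n}{\sqrt n}-\int_0^\cdot\theta\hat V^n\,ds .$$

*Convergence of $\hat N^n$.* Let $\phi^n$ be (8) with $c^n$ in place of $c$ and with $\theta$ unchanged. Then

$$\hat N^n(t)=\int\bar\phi_t^n\,d\hat A^n+n^{-1/2}\sum_k\big(\phi^n_t(a_k,\zeta_k)-\bar\phi^n_t(a_k)\big). \tag{15}$$

The functions $\bar\phi^n_t$ have uniformly bounded variation in $a$. Indeed, the first term in (8) has mean $1-P(a,a^+\vee\varsigma(a))$, where $\varsigma(a)=\operatorname{Leb}\{s\le t:c^n(s)<a\}$ is monotone and $P$ is Lipschitz. The mean of the second term is an integral over $s$ of functions of uniformly bounded variation in $a$.

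Hence $|\int\bar\phi^n_t\,df|\le C\sup|f|$, and the same bound holds for $\bar\phi_t$. These integrals therefore extend from smooth $f$ to all continuous $f$. For smooth $f$ they converge uniformly in $t$ to a continuous limit. By approximation, $\int\bar\phi^n_t\,df^n\to\int\bar\phi_t\,df$ uniformly in $t$ whenever $f^n\to f$ uniformly with $f$ continuous. This handles the first term in (15).

For the second term, condition on arrival paths along which $\hat A^n$ converges to a continuous limit. The summands are then independent. Each $\phi^n_\cdot(a_k,\zeta_k)$ is a difference of two bounded nondecreasing processes with uniformly Lipschitz means, so Lemma 5 gives tightness.

The covariance of $\phi^n_s(a_n,\zeta_{a_n})$ and $\phi^n_t(a_n,\zeta_{a_n})$ converges to its counterpart for (8) whenever $a_n\to a$ and $\operatorname{Leb}\{c=a\}=0$. This excludes only countably many $a$. The Lindeberg theorem then gives the limit $\hat N'$, whose law does not depend on the conditioning.

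Given $\hat\Theta^n$, the three processes $\hat M^n_{ij}$ and the two centered sums in (15) are independent. Hence $\Xi^n\Rightarrow\Xi$.

*Comparison with the true queue.* The conditional variance of $|\mathcal V(t)|$ given the arrivals is at most the number of customers. Its conditional mean differs from $nq^n(t)$ by at most $C\sqrt n\sup|\hat A^n|$. So $\int_0^T(\hat V^n)^2ds=O_P(1)$.

Let $\mathcal Q(t)$ be the set of customers actually waiting. Both $\mathcal Q(t)$ and $\mathcal V(t)$ are final segments, in index order, of $\{k:a_k\le t<\zeta_k\}$. They are therefore nested, and their symmetric difference has $\sqrt n|\hat Q^n-\hat V^n|$ elements.

Use the filtration that reveals deadlines as they occur and contains all other primitives at time $0$. The compensator of $U^n-U_0$ is

$$\int_0^t\sum_kh(s-a_k)\big(1_{\{k\in\mathcal Q(s)\}}-1_{\{k\in\mathcal V(s)\}}\big)ds. \tag{16}$$

The associated martingale has predictable variation at most $C\sqrt n\int_{I_n}|\hat Q^n-\hat V^n|\,ds=O_P(\sqrt n)$ on $I_n$. So it is $o_P(\sqrt n)$ uniformly there.

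Fix $\varepsilon>0$. By the law of large numbers, there is $c_\varepsilon>0$ such that, with probability tending to one, every subinterval of $[-b,T]$ of length $\varepsilon$ contains at least $c_\varepsilon n$ arrivals with deadlines beyond $T$. On this event, if the symmetric difference at time $s$ has fewer than $c_\varepsilon n$ elements, all of them arrived within $\varepsilon$ of $c^n(s)$.

Let $\operatorname{osc}_h$ be the modulus of continuity of $h$ on $[0,T+b]$. The integrand in (16) then differs from $\sqrt n\,\theta(s)(\hat Q^n-\hat V^n)$ by at most

$$\big(\operatorname{osc}_h(\varepsilon)+o(1)\big)\sqrt n\,|\hat Q^n-\hat V^n|+Cc_\varepsilon^{-1}|\hat Q^n-\hat V^n|^2 .$$

Integrate over $I_n$ and divide by $\sqrt n$. Letting $n\to\infty$ and then $\varepsilon\downarrow0$ gives the second relation in (14). ∎

## 7 Proofs of Lemmas 3, 4 and 1

### 7.1 The Routing Formula and Lemma 3

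**Lemma 6 (routing formula).** *Let $D$ and $Y_\pm$ be càdlàg on $[t_0,t]$, with the jumps of $D$ at most $\epsilon$ in size. Suppose that $D-Y_+$ and $Y_--D$ are nondecreasing, and that their Stieltjes measures do not charge $\{D>\epsilon\}$ and $\{D<-\epsilon\}$, respectively. Suppose also that $Y_-[s,s']\ge-\nu$ for $t_0\le s\le s'\le t$. Then $D(t)$ differs by at most $2\epsilon+\nu$ from the right side of (6), computed with $\xi(s)=D(t_0)+Y_-[t_0,s]$.*

*Proof.* If $D>\epsilon$ throughout, then $D(t)=\xi(t_0)+Y_+[t_0,t]$. Otherwise let $s=\sup\{s'\le t:D(s')\le\epsilon\}$. Then $D(t)=D(s)+Y_+[s,t]$, with $D(s)\le2\epsilon$ and $D(s)\le\xi(s)$. This gives the upper bound.

For every $s$ we have $D(t)\ge D(s)+Y_+[s,t]$. The mirror image of the argument above shows that either $D(s)=\xi(s)$, or $D(s)=D(s')+Y_-[s',s]$ for some $s'\le s$ with $D(s')\ge-2\epsilon$. Thus $D(s)\ge\xi(s)\wedge0-2\epsilon-\nu$. This gives the lower bound. ∎

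For a fluid solution the lemma applies with $\epsilon=\nu=0$ on any interval where $\delta_-\ge0$. In particular, $\Psi y^n=d^n$ for large $n$.

*Proof of Lemma 3.* Each event changes $D^n$ by at most $1+r$. By (3) and the routing rule, $(D^n,Y^n)/\sqrt n$ satisfies the jump and support hypotheses of Lemma 6 on $I_n$, with $\epsilon=(1+r)J^n/\sqrt n\to0$.

On a piece of type $+$, for $s\le s'\le t$,

$$Y^n_-[s,s']/\sqrt n\ge c\sqrt n(s'-s)+v_-^n[s,s']-2\|\hat Y^n-v^n\|_t .$$

By equicontinuity, we may take $\nu=2\|\hat Y^n-v^n\|_t+o(1)$. The mirror bound holds on pieces of type $-$. In (G), induction over the pieces gives

$$|\hat D^n(t)-\Gamma^n\hat Y^n(t)|\le C(\epsilon+\nu).$$

The Lipschitz property of $\Gamma^n$ completes this case.

In (S), the bounds $Y^n_-[s,s']/\sqrt n\ge-\nu$ and $Y^n_+[s,s']/\sqrt n\le\nu$ both hold on all of $[0,t]$. The right side of (6), with $t_0=0$, is then at most $|\hat D^n(0)|+\nu$ in absolute value. Lemma 6 gives the claim with $\Gamma^n=0$. ∎

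### 7.2 Proof of Lemma 4

We argue by induction over the pieces. Take a piece of type $+$ with $\Gamma^nv(t_0)\to\Gamma v(t_0)$, and fix $t\in(t_0,t_1]$. Put

$$\xi_n(s)=\sqrt n\big(d^n(t_0)+y_-^n[t_0,s]\big)+\Gamma^nv(t_0)+v_-[t_0,s],$$

$$H_n(s)=\sqrt n\big(y_+^n[s,t]-d^n(t)\big)+v_+[s,t].$$

Then

$$\Gamma^nv(t)=\max\Big\{\xi_n(t_0)+H_n(t_0),\ \max_{t_0\le s\le t}\big(\xi_n(s)\wedge0+H_n(s)\big)\Big\}.$$

The slopes $\delta_-^n$ and $\delta^n_--\delta^n_+$ are bounded below by a positive constant, and $v$ is continuous. So $\xi_n$ and $\xi_n+H_n$ are nondecreasing up to a uniform $o(1)$. Let $\tau_n$ be the first time at which $\xi_n\ge0$. It follows that, up to $o(1)$,

$$\Gamma^nv(t)=\begin{cases}\xi_n(t)+H_n(t),&t<\tau_n,\\ \max\{F_n,\ \max_{\tau_n\le s\le t}H_n(s)\},&t\ge\tau_n,\end{cases}\qquad F_n\equiv\xi_n(t_0)^++H_n(\tau_n). \tag{17}$$

**The case $t<\tau$.** For large $n$ we have $t<\tau_n$ and $d^n(t)=d^n(t_0)+y^n_-[t_0,t]$. So (17) converges to the first line of (7).

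**The case $t=\tau$.** This is needed only with fixed centering. Along indices with $\tau_n>\tau$, we have $\ell\le0$ and (17) tends to $\ell$. Along indices with $\tau_n\le\tau$, we have $\ell\ge0$ and $\sqrt n(\tau-\tau_n)\to\ell/\delta_-(\tau)$, so (17) tends to $\alpha\ell$. In both cases the limit is $\min(\ell,\alpha\ell)$.

**The case $t>\tau$.** Let $\tau_n'$ be the first time in the piece at which $d^n\ge0$. Both $\tau_n$ and $\tau_n'$ tend to $\tau$. Put

$$f_n(s)=y_+^n[s,t]+d^n(\tau_n')1_{\{s=\tau'_n\}}-d^n(t),\qquad\tau_n'\le s\le t .$$

By Lemma 6, $\max f_n=0$. By (3), the analogous function $f$ for $x$ has zero set $\Phi(t)$.

Suppose first that $d(t_0)>0$ or $\delta_+(\tau)\ge0$. We claim that

$$F_n=\sqrt nf_n(\tau_n')+v_+[\tau,t]+\chi+o(1). \tag{18}$$

If $d(t_0)>0$, then $\tau_n=\tau_n'=t_0$ and (18) is immediate. Otherwise we use

$$H_n(\tau_n)-H_n(\tau_n')=-(\delta_+(\tau)+o(1))\sqrt n(\tau_n-\tau_n')+o(1).$$

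If $d(t_0)<0$, then $\xi_n(\tau_n)=0$ gives $\sqrt n(\tau_n-\tau_n')\to-\ell/\delta_-(\tau)$, and we obtain $\chi=\alpha\ell$.

If $d(t_0)=0$, then also $d^n(t_0)=0$. This is trivial with fixed centering. In the regular case it follows from Assumption 1, because a division point $t_0>0$ with $d(t_0)=0$ has $\delta_+(t_0)<0$, so here $t_0=0$. Thus $\xi_n(t_0)\to\ell$ and $\sqrt n(\tau_n-t_0)\to\ell^-/\delta_-(\tau)$. We obtain $\chi=\ell^+-\alpha\ell^-=\max(\ell,\alpha\ell)$, which completes the proof of (18).

Now choose a small $\varepsilon>0$ and distinguish three cases.

1. *$d(t_0)>0$ or $\delta_+(\tau)>0$.* Then $H_n\le F_n+o(1)$ on $[\tau_n,\tau+\varepsilon]$. Put $K_n=\{\tau_n'\}\cup[\tau+\varepsilon,t]$.
2. *$d(t_0)\le0$ and $\delta_+(\tau)=0$.* Then $H_n$ varies by $o(1)$ between $\tau_n$ and $\tau_n'$, and $\chi\ge0$. Put $K_n=[\tau_n',t]$.
3. *$d(t_0)\le0$ and $\delta_+(\tau)<0$.* Then $f(\tau)<0$. So $F_n$ and the values of $H_n$ near $\tau$ tend to $-\infty$ at rate $\sqrt n$. Put $K_n=[\tau+\varepsilon,t]$.

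In each case $\max_{K_n}f_n=0$, and (17) becomes

$$\Gamma^nv(t)=\max_{s\in K_n}\big(\sqrt nf_n(s)+v_+[s,t]+\chi1_{\{s=\tau_n'\}}\big)+o(1). \tag{19}$$

With fixed centering, $f_n=f$, and $K_n$ is a fixed compact set containing $\Phi(t)$. On it, both $f$ and the bounded perturbation in (19) are upper semicontinuous. The maximizers therefore accumulate in $\Phi(t)$, and (19) converges to (7).

If $x$ is regular and $t\notin\mathcal N$, then $\Phi(t)$ is a single point $s_0$, because $e_{22}$ increases strictly on the sliding intervals. This point is the last zero of $d$ in $(\tau,t]$, or $\tau$ if there is none. The maximizers in (19) and the maximizers of $f_n$ all tend to $s_0$. If $s_0=\tau$, regularity places us in case 1, so these maximizers equal $\tau_n'$ for large $n$. Evaluating (19) at each of the two kinds of maximizer gives matching upper and lower bounds, with limit $v_+[s_0,t]+\chi1_{\{s_0=\tau\}}$. ∎

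### 7.3 Proof of Lemma 1

*Existence.* On successive intervals of length $1/m$, send all pool-2 capacity to class 1 if $d>0$ at the left endpoint, and to class 2 otherwise. Given these choices, the rates solve $\dot s_{ij}=\dot\rho_{ij}+G_{ij}*\dot e_{ij}$, with $0\le\dot e_{ij}\le\dot s_{11}+\dot s_2$. By (1), this linear system has a unique nonnegative solution, bounded independently of the choices. The queues then solve Lipschitz differential equations. By the Arzelà–Ascoli theorem, a subsequence converges uniformly as $m\to\infty$, and its limit satisfies (3) and (4). The same rate bound applies to every fluid solution.

*Regime (S).* Impose $d\equiv0$ and temporarily drop the monotonicity of $e$. The differentiated equations form a contraction for $\dot w$ in weighted $L^\infty$, by (1). Its fixed point is Lipschitz in $(q(0),\dot\rho)$, so $\dot x^n\to\dot x$ in $L^\infty$. For large $n$, the rates $\dot e^n_{12}=p_2\delta_-^n$ and $\dot e^n_{22}=-p_2\delta_+^n$ are positive. The rate $\dot e^n_{11}$ is nonnegative, because it solves a renewal equation with nonnegative forcing. Thus $x^n$ is a fluid solution.

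*Regime (G).* A density convolved with a bounded function is continuous. So $\delta_\pm$ are continuous for every solution with the limiting data. For $x$, we have $\delta_--\delta_+=(1+r)\dot s_2>0$.

Suppose that another solution agrees with $x$ up to time $t_0$. On a short further interval, both have $\delta_->0$ or both have $\delta_+<0$. By Lemma 6, both queue differences are then given by the same Lipschitz formula, and (1) shows that the solutions agree on that interval. So $x$ is unique.

By compactness, any solutions $x^n$ converge uniformly to $x$. Their rates $\dot e^n$ are bounded and converge weakly. Hence $G_{ij}*\dot e^n_{ij}\to G_{ij}*\dot e_{ij}$ uniformly, since these functions are equicontinuous. Also $\beta_i(\cdot,q_i^n)\to\beta_i(\cdot,q_i)$ uniformly. This gives $\delta_\pm^n\to\delta_\pm$. ∎

## 8 Proofs of the Corollaries

*Proof of Corollary 1.* By Theorem 1(a), $\hat X^n$ converges to a continuous limit with $\hat D=0$, and (3) holds on $[0,T]$ with probability tending to one.

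Let $\tilde M^n_E$ be the compensated version of $E^n_{12}$, divided by $\sqrt n$. It is stochastically bounded. The total completion rate in pool 2 is $n\psi^n+\sqrt n(\mu_{12}-\mu_{22})\hat Z^n+o(\sqrt n)$. Therefore

$$\int_0^t\psi^nd\hat I^n=\hat E^n_{12}(t)-\tilde M_E^n(t)-(\mu_{12}-\mu_{22})\int_0^t1_{\{D^n>0\}}\hat Z^nds+o_P(1). \tag{20}$$

The functions $1/\psi^n$ are uniformly bounded and Lipschitz, so integration by parts shows that $\hat I^n$ is stochastically bounded. Hence $\int_0^\cdot1_{\{D^n>0\}}ds\Rightarrow\int_0^\cdot\pi\,ds$.

The scaled compensated versions of $A_i^n$, $U_i^n$, $S_{ij}^n$ and $E_{12}^n$ thus have deterministic limiting predictable covariations and vanishing jumps. By the martingale FCLT (see [8]), they converge jointly to a Gaussian martingale independent of the initial state. The components for $A_i$, $U_i$ and $S_{ij}$ are independent.

Let $\tilde M_2$ be the limit martingale for $S_2$. The covariations show that

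$$d\tilde M_E=\pi\,d\tilde M_2+\sqrt{\pi(1-\pi)\psi}\,dB_0,$$

with $B_0$ independent of those components. Passing to the limit in (20) gives (12).

Routing does not change the number of customers of either class in the system. Consequently

$$\begin{aligned}d(\hat Q_1+\hat Z)&=-(\theta_1\hat Q_1+\mu_{12}\hat Z)\,dt+\sqrt{\nu_1}\,dB_1,\\ d(\hat Q_2-\hat Z)&=-(\theta_2\hat Q_2-\mu_{22}\hat Z)\,dt+\sqrt{\nu_2}\,dB_2 .\end{aligned}$$

Since $\hat Q_i=p_i\hat Q_s$, we have $\hat Z=p_2(\hat Q_1+\hat Z)-p_1(\hat Q_2-\hat Z)$. This gives (11). ∎

*Proof of Corollary 2.* The matrix $\mathcal M$ has negative trace and determinant $p_1\theta_1\mu_{22}+p_2\theta_2\mu_{12}>0$. So there is a positive definite $\mathsf P$ with $\mathcal M^t\mathsf P+\mathsf P\mathcal M=-I$. Let $(q^n,z^n)$ be the stationary point for $\kappa_n$, and put

$$\mathbf w=\big(Q^n_1+Q^n_2-n(q^n_1+q^n_2),\ Z^n+p_2D^n-nz^n\big),\qquad V=\mathbf w^t\mathsf P\mathbf w+(D^n)^2 .$$

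On $\{V\le\varepsilon n^2\}$, with $\varepsilon$ small, both queues and $Z^n$ are positive. So all agents are busy and pool 1 serves only class 1.

On this set, $\mathbf w$ is a function of the class totals and has drift $\mathcal M\mathbf w+O(|D^n|+\sqrt n)$. The drift of $D^n$ points toward zero and has size at least $cn$, because $0<z^*<m_2$. After reducing $\varepsilon$ if necessary, the generator $\mathcal L$ therefore satisfies

$$\mathcal LV\le-|\mathbf w|^2+C|\mathbf w|(|D^n|+\sqrt n)-cn|D^n|+Cn\le-c'V+C'n .$$

Let $T_n$ be the exit time from this set. Dynkin's formula gives, conditionally on the initial state,

$$P(T_n\le\sqrt n)\le\frac{V(0)+C'n^{3/2}}{\varepsilon n^2},\qquad E[V(\sqrt n);T_n>\sqrt n]\le e^{-c'\sqrt n}V(0)+C'n/c' .$$

In steady state, $V(0)=o_P(n^2)$ by hypothesis, and $V(\sqrt n)$ has the same law as $V(0)$. Hence $V(0)=O_P(n)$, so the scaled stationary laws are tight.

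Start the systems in steady state, along a subsequence on which these laws converge. The constant fluid path is regular, so Theorem 1(c) gives $\hat D^n(T/2)\Rightarrow0$. By stationarity, $\hat D(0)=0$, and Corollary 1 applies. Every limit law is thus invariant for (11) with $\nu_i=2\lambda_i$. Since $\mathcal M$ is stable, the only invariant law is $N(0,\Sigma)$ with $\Sigma$ given by (13). ∎

## 9 Conclusions and Further Research

Theorem 1 settles the non-Markovian extension proposed in [11], for independent service and patience times with a continuous patience hazard rate. For service times with densities, it also shows that positive recurrence of the queue difference is not needed.

We have not treated fluid paths on which a queue empties or sharing reverses direction. Outside strict sliding, we have not treated service times without densities. For a nonregular fluid path with a centering that varies with $n$, we prove the approximation (10) but not convergence to a single limit. Steady-state limits for non-Markovian X models also remain open.
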